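\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[Sums of products of consecutive partial quotients]
{A short proof of the limit theorems for sums of products of consecutive partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1(x),a_2(x),\ldots$ be the partial quotients of an irrational $x\in(0,1)$. Write $S_n$ for the sum, and $M_n$ for the largest, of the products $a_ia_{i+1}$ with $1\le i\le n$. We give a short proof of two theorems of Hu, Hussain and Yu:
\begin{itemize}
\item $S_n/(n\log^2n)$ tends to $1/(2\log2)$ in Lebesgue measure;
\item $(S_n-M_n)/(n\log^2n)$ tends to $1/(2\log2)$ almost everywhere.
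\end{itemize}
Removing the largest term is the same as cutting off each term at the largest of its predecessors. This brings the trimmed sum within reach of the ordinary strong law for martingales, and no mixing estimate, covariance computation or subsequence argument is needed. The proof also applies to products of $\ell$ consecutive partial quotients, for which the normalisation is $n\log^\ell n$ and the limit is $1/(\ell!\log2)$.
\end{abstract}

\maketitle

\section{Introduction}

The partial quotients of an irrational number $x=[a_1(x),a_2(x),\ldots]\in(0,1)$ are generated by the Gauss map $T(x)=1/x-\lfloor1/x\rfloor$, through $a_n(x)=\lfloor1/T^{n-1}(x)\rfloor$. We regard them as random variables with respect to Lebesgue measure $\lambda$ and usually omit $x$. They have infinite mean, but their sums still obey a weak law of large numbers \cite{Khinchin1935}.

\begin{thm}[Khinchin, 1935]\label{Kh}
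The ratio $(a_1+\cdots+a_n)/(n\log n)$ tends to $1/\log2$ in Lebesgue measure.
\end{thm}

Almost everywhere convergence fails, for this and for every other regular normalisation (Philipp \cite{Philipp}). A single term is responsible for the failure \cite{DV}.

\begin{thm}[Diamond--Vaaler, 1986]\label{DV}
Almost everywhere,
\[
\lim_{n\to\infty}\frac{a_1+\cdots+a_n-\max_{i\le n}a_i}{n\log n}=\frac1{\log2}.
\]
\end{thm}

Kleinbock and Wadleigh \cite{KW} found that the products $a_na_{n+1}$ govern the extent to which Dirichlet's theorem can be improved for $x$. This led Hu, Hussain and Yu to study
\[
b_n=a_na_{n+1},\qquad S_n=\sum_{i=1}^nb_i,\qquad M_n=\max_{1\le i\le n}b_i,
\]
and to prove the following weak and strong laws \cite[Theorems 1.4 and 1.5]{HHY}.

\begin{thm}[Hu--Hussain--Yu, 2021]\label{weak}
For every $\epsilon>0$,
\[
\lim_{n\to\infty}\lambda\left(\left|\frac{S_n}{n\log^2n}-\frac1{2\log2}\right|\ge\epsilon\right)=0.
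\]
\end{thm}

\begin{thm}[Hu--Hussain--Yu, 2021]\label{main}
For almost every $x\in(0,1)$,
\[
\lim_{n\to\infty}\frac{S_n(x)-M_n(x)}{n\log^2n}=\frac1{2\log2}.
\]
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{main}, from which Theorem \ref{weak} follows at once. The Hausdorff dimension results of \cite{HHY} are a separate matter and are not considered here.

The proof in \cite{HHY} follows the scheme of Diamond and Vaaler. All of $b_1,\ldots,b_n$ are truncated at one level depending on $n$. A dyadic argument shows that eventually at most one of them exceeds that level. The variance of the truncated sum is estimated in three cases, using the exponential mixing of the Gauss measure. This gives convergence along a subsequence, and the gaps are then filled by monotonicity. Tan and Zhou \cite{TZ} later sharpened the statement about two large terms to a zero-one law. Mixing also underlies the general trimmed laws of Aaronson and Nakada \cite{AN}, and the Diamond--Vaaler scheme is still the one used in recent work such as \cite{TS}.

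We start instead from the elementary identity
\begin{equation}\label{identity}
S_n-M_n=\sum_{i=1}^n\min\{b_i,M_{i-1}\}\qquad(M_0=0),
\end{equation}
which holds because $b_i-\min\{b_i,M_{i-1}\}=M_i-M_{i-1}$. Thus the trimmed sum is already a truncated sum. Its terms do not depend on $n$, and each is cut off at a level determined by the terms before it. After a small adjustment of these levels, Kolmogorov's criterion for martingales allows us to replace every term by its conditional mean, and that mean is easy to compute. No comparison of distant large terms and no passage to a subsequence is required. The only fact taken from ergodic theory is the almost sure frequency of a digit.

The length of the products plays little part in the argument, so we also obtain the following.

\begin{thm}\label{general}
Let $\ell\ge1$, and define $S_n$ and $M_n$ as above with $b_n=a_na_{n+1}\cdots a_{n+\ell-1}$. Then
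\[
\frac{S_n-M_n}{n\log^\ell n}\to\frac1{\ell!\log2}\ \text{ almost everywhere},\qquad
\frac{S_n}{n\log^\ell n}\to\frac1{\ell!\log2}\ \text{ in measure}.
\]
\end{thm}

\begin{rem}
The case $\ell=1$ consists of Theorems \ref{Kh} and \ref{DV}. An extension to $\ell\ge3$ was expected in \cite{HHY} and is among the open problems in \cite[Section 7.1]{GHWW}. Brown-Sarre, Gonz\'alez Robert and Hussain \cite{BGH} conjecture the almost everywhere statement and announce further work on it. The constant proposed in the arXiv version of their paper is $1/(\ell\log2)$, which agrees with the one above only for $\ell\le2$.
\end{rem}

\begin{rem}
Treating partial quotients by conditional expectations goes back to L\'evy \cite{Levy}, and the two lemmas of Section \ref{prelim} are known. In Lemma \ref{tail}, the first estimate is a conditional form of \cite[Lemma 3.1]{HHY} (see also \cite{KW}), and the second occurs, with essentially the same computation, in the proof of \cite[Lemma 3.2]{HHY}. All of these are proved below. Our contribution is the use of \eqref{identity}, in the form of Lemma \ref{trim}, which we have not seen in this context.
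\end{rem}

Section \ref{prelim} recalls the standard facts that we use. Theorems \ref{weak} and \ref{main} are proved in Section \ref{proofs}. Section \ref{longer}, which is not needed for them, contains the proof of Theorem \ref{general}.

\section{Preliminaries}\label{prelim}

Expectations are taken with respect to $\lambda$. Let $\F_n$ be the $\sigma$-algebra generated by $a_1,\ldots,a_n$, with $\F_0$ trivial. The notations $A\ll B$ and $A=O(B)$ both mean $|A|\le CB$, where $C$ is absolute unless stated otherwise.

Let $p_n/q_n$ be the convergents of $x$, so that $q_{-1}=0$, $q_0=1$ and $q_n=a_nq_{n-1}+q_{n-2}$. Put $y_n=q_{n-1}/q_n$. Then $y_0=0$, and $0<y_n\le1/a_n$ for $n\ge1$. The numbers with prescribed $a_1,\ldots,a_{n-1}$ and with $a_n\ge k$ fill an interval with endpoints
\[
\frac{p_{n-1}}{q_{n-1}}\quad\text{and}\quad\frac{kp_{n-1}+p_{n-2}}{kq_{n-1}+q_{n-2}},
\]
whose length is $1/\big(q_{n-1}(kq_{n-1}+q_{n-2})\big)$; see \cite[Section 12]{Khinchin}. Dividing by the length for $k=1$ gives the classical Brod\'en--Borel--L\'evy formula
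\begin{equation}\label{BBL}
\lambda(a_n\ge k\mid\F_{n-1})=\frac{1+y_{n-1}}{k+y_{n-1}}\qquad(n,k\ge1).
\end{equation}
Consequently
\begin{equation}\label{digit}
\lambda(a_n=k\mid\F_{n-1})=\frac{1+y_{n-1}}{(k+y_{n-1})(k+1+y_{n-1})}=\frac{1+y_{n-1}}{k^2}\Big(1+O\Big(\frac1k\Big)\Big),
\end{equation}
and this probability lies between $1/(6k^2)$ and $2/k^2$.

We quote the frequency of digits, a consequence of Birkhoff's theorem for $T$ (see \cite{Billingsley}): almost everywhere, for every $k\ge1$,
\begin{equation}\label{freq}
\lim_{n\to\infty}\frac1n\#\{i\le n:a_i\ge k\}=m_k:=\frac{\log(1+1/k)}{\log2}.
\end{equation}

We also use two textbook results \cite[Chapter 12]{Williams}. A martingale that is bounded in $L^2$ converges almost everywhere. If $0<c_n\uparrow\infty$ and $\sum d_n/c_n$ converges, then $\sum_{i\le n}d_i=o(c_n)$ (Kronecker's lemma). Together they give Kolmogorov's criterion in the following form.

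\begin{lem}\label{slln}
Fix $\ell\ge1$ and let $0<c_n\uparrow\infty$. If $Y_n$ is $\F_{n+\ell-1}$-measurable and $\sum\E(Y_n^2)/c_n^2<\infty$, then almost everywhere
\[
\sum_{i\le n}Y_i=\sum_{i\le n}\E(Y_i\mid\F_{i-1})+o(c_n).
\]
\end{lem}

\begin{proof}
Let $d_n=Y_n-\E(Y_n\mid\F_{n-1})$, so that $\E(d_n^2)\le\E(Y_n^2)$. Along each residue class modulo $\ell$, the partial sums of $\sum d_n/c_n$ form a martingale bounded in $L^2$. Hence $\sum d_n/c_n$ converges almost everywhere, and Kronecker's lemma applies.
\end{proof}

The factor $1/\log2$ in the theorems is the average of $1+y_n$. This average can be read off from the known distribution of $y_n$ (see \cite[Chapter 4]{IK}), but a direct proof is just as quick.

\begin{lem}\label{average}
Almost everywhere, $\frac1n\sum_{i=1}^n(1+y_{i-1})\to1/\log2$.
\end{lem}

\begin{proof}
Apply Lemma \ref{slln} with $c_n=n$ to the indicators of the events $a_n\ge k$. By \eqref{BBL} and \eqref{freq}, the averages of $(1+y_{i-1})/(k+y_{i-1})$ tend to $m_k$ almost everywhere. Since $0\le y_{i-1}\le1$, every limit point of the averages of $1+y_{i-1}$ lies in $[km_k,(k+1)m_k]$. Now let $k\to\infty$.
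\end{proof}

\section{Proofs of Theorems \ref{weak} and \ref{main}}\label{proofs}

\begin{lem}\label{tail}
For $n\ge1$ and real $u\ge1$,
\begin{gather}
\lambda(b_n>u\mid\F_{n-1})=\frac{(1+y_{n-1})\log u+O(1)}{u},\label{one}\\
\lambda(b_n>u,\ b_{n+1}>u)\ll\frac1u.\label{two}
\end{gather}
\end{lem}

\begin{proof}
Where $a_n=k\le u$ we have $y_n\le1/k$, so \eqref{BBL} gives
\[
\lambda(b_n>u\mid\F_n)=\frac{1+y_n}{\lfloor u/k\rfloor+1+y_n}=\frac ku\Big(1+O\Big(\frac1k+\frac ku\Big)\Big).
\]
Multiply by \eqref{digit} and sum over $k\le u$. The event $a_n>u$ has conditional probability at most $2/u$, so
\[
\lambda(b_n>u\mid\F_{n-1})=\frac{1+y_{n-1}}u\sum_{k\le u}\Big(\frac1k+O\Big(\frac1{k^2}+\frac1u\Big)\Big)+O\Big(\frac1u\Big).
\]
This is \eqref{one}. Next, by \eqref{digit}, the triple $(a_n,a_{n+1},a_{n+2})$ equals $(i,k,j)$ with probability at most $8/(ikj)^2$. Hence the left side of \eqref{two} is at most
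\[
8\sum_{k\ge1}\frac1{k^2}\Big(\sum_{j>u/k}\frac1{j^2}\Big)^2\ll\sum_{k\ge1}\min\Big\{\frac1{k^2},\frac1{u^2}\Big\}\ll\frac1u.\qedhere
\]
\end{proof}

We adjust the level $M_{n-1}$ of \eqref{identity} in two ways. We replace it by $M_{n-2}$, which involves neither factor of $b_n$, and we confine it to a window in which its logarithm is asymptotic to $\log n$. For $n\ge3$, put
\[
t_n=n\log^{3/2}n,\qquad h_n=n\log^3n,
\]
\[
L_n=\min\big\{h_n,\max\{t_n,M_{n-2}\}\big\},\qquad Y_n=\min\{b_n,L_n\}.
\]
Then $t_n\le L_n\le h_n$, the level $L_n$ is $\F_{n-1}$-measurable, and $Y_n$ is $\F_{n+1}$-measurable. The identity \eqref{identity} survives these changes up to a negligible error.

\begin{lem}\label{trim}
For almost every $x$,
\[
S_n-M_n=\sum_{i=3}^nY_i+O(t_n),
\]
where the implied constant may depend on $x$.
\end{lem}

\begin{proof}
By Lemma \ref{tail}, the events $b_i>h_i$ and $\min\{b_i,b_{i+1}\}>t_i$ have summable probabilities. Since $h_i\uparrow\infty$, the Borel--Cantelli lemma gives, for almost every $x$, an integer $m\ge3$ such that
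\[
M_i\le h_i\quad\text{and}\quad\min\{b_i,b_{i+1}\}\le t_i\qquad\text{for all }i\ge m.
\]
For $i\ge m$ we then have $L_i=\max\{t_i,M_{i-2}\}$. Consider the intervals $J_i=[L_i,b_i)$, $m\le i\le n$, where $J_i$ is empty if $b_i\le L_i$. They lie in $[0,M_n)$, and $J_i$ has length $b_i-Y_i$.

These intervals are disjoint. Indeed, $L_j\ge b_i$ when $j\ge i+2$, while $J_i$ and $J_{i+1}$ cannot both be nonempty because $\min\{b_i,b_{i+1}\}\le t_i$.

They also cover every $u$ with $\max\{t_n,M_{m-1}\}\le u<M_n$. Indeed, the first index $i$ with $b_i>u$ satisfies $m\le i\le n$ and $M_{i-2}\le u$, so that $L_i\le u<b_i$.

Adding up the lengths, we obtain
\[
M_n-\max\{t_n,M_{m-1}\}\le\sum_{i=m}^n(b_i-Y_i)\le M_n.
\]
The terms with $i<m$ contribute only a constant, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
As $L_n$ is $\F_{n-1}$-measurable and $\log L_n=\log n+O(\log\log n)$, integration of \eqref{one} gives
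\begin{align}
\E(Y_n\mid\F_{n-1})&=\int_0^{L_n}\lambda(b_n>u\mid\F_{n-1})\,du=\Big(\frac{1+y_{n-1}}2+o(1)\Big)\log^2n,\label{mean}\\
\E(Y_n^2\mid\F_{n-1})&=\int_0^{L_n}2u\,\lambda(b_n>u\mid\F_{n-1})\,du\ll L_n\log n,\label{square}
\end{align}
uniformly in $x$. By \eqref{one} again, $\lambda(M_n>u)\ll n\log u/u$ for $u\ge2$. Therefore
\[
\E(L_n)\le t_n+\int_{t_n}^{h_n}\lambda(M_n>u)\,du\ll t_n+n\log n\log\log n\ll t_n,
\]
and so
\[
\sum_{n\ge3}\frac{\E(Y_n^2)}{(n\log^2n)^2}\ll\sum_{n\ge3}\frac{t_n\log n}{n^2\log^4n}=\sum_{n\ge3}\frac1{n\log^{3/2}n}<\infty.
\]
Thus Lemma \ref{slln} applies with $\ell=2$ and $c_n=n\log^2n$. Combined with Lemma \ref{trim} and \eqref{mean}, it shows that almost everywhere
\[
S_n-M_n=\frac12\sum_{i=3}^n(1+y_{i-1})\log^2i+o(n\log^2n).
\]
Replacing $\log^2i$ by $\log^2n$ changes the sum by $O(n\log n)$, because $\sum_{i\le n}\log(n/i)\le n$. Lemma \ref{average} now completes the proof.\qed

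\subsection{Proof of Theorem \ref{weak}}\label{weakproof}
For each fixed $\epsilon>0$, \eqref{one} gives $\lambda(M_n>\epsilon n\log^2n)=O_\epsilon(1/\log n)$. So $M_n/(n\log^2n)\to0$ in measure, and Theorem \ref{weak} follows from Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{general}}\label{longer}

In this section $b_n=a_n\cdots a_{n+\ell-1}$, and constants may depend on $\ell$. Only Lemma \ref{tail} needs a new proof. The order of magnitude in \eqref{one-l} below is due to Huang, Wu and Xu \cite{HWX}, and sharper forms of \eqref{two-l} are in \cite{BGH}.

\begin{lem}\label{tail-l}
Let $\ell\ge2$. For $n\ge1$, $u\ge1$ and $1\le r<\ell$,
\begin{gather}
\lambda(b_n>u\mid\F_{n-1})=\frac{(1+y_{n-1})\log^{\ell-1}u}{(\ell-1)!\,u}+O\Big(\frac{\log^{\ell-2}(eu)}u\Big),\label{one-l}\\
\lambda(b_n>u,\ b_{n+r}>u)\ll\frac{\log^{\ell-2}(eu)}u.\label{two-l}
\end{gather}
\end{lem}

\begin{proof}
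For $\ell=2$, \eqref{one-l} is \eqref{one}. Assume it for some $\ell\ge2$. Where $a_n=k\le u$, it gives
\[
\lambda(a_nb_{n+1}>u\mid\F_n)=\frac ku\left(\Big(1+O\Big(\frac1k\Big)\Big)\frac{\log^{\ell-1}(u/k)}{(\ell-1)!}+O\big(\log^{\ell-2}(eu)\big)\right).
\]
Multiplying by \eqref{digit}, summing over $k\le u$ and allowing for the event $a_n>u$, we get
\[
\lambda(a_nb_{n+1}>u\mid\F_{n-1})=\frac{1+y_{n-1}}{(\ell-1)!\,u}\sum_{k\le u}\frac{\log^{\ell-1}(u/k)}k+O\Big(\frac{\log^{\ell-1}(eu)}u\Big).
\]
The summand decreases in $k$, so comparison with an integral shows that the sum is $\frac1\ell\log^\ell u+O(\log^{\ell-1}u)$. This proves \eqref{one-l} for $\ell+1$.

For \eqref{two-l}, write $b_n=AC$ and $b_{n+r}=CB$, where $C$ is the product of the $\ell-r$ shared partial quotients. The event in question implies $C>u/\sqrt{AB}$. By \eqref{digit}, any $j$ consecutive partial quotients take the values $k_1,\ldots,k_j$ with probability comparable to $(k_1\cdots k_j)^{-2}$, with constants depending only on $j$. Hence the joint law of $A,B,C$ is at most a constant times the product of their laws, and $\E\sqrt A$ and $\E\sqrt B$ are $O(1)$. Since $C$ has at most $\ell-1$ factors, \eqref{BBL} and \eqref{one-l} give $\lambda(C>v)\ll\log^{\ell-2}(eu)/v$ for $0<v\le u$. Taking $v=u/\sqrt{AB}$ and averaging over $A$ and $B$ yields \eqref{two-l}.
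\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For $\ell=1$ we use $\lambda(a_n>u\mid\F_{n-1})=(1+y_{n-1})/u+O(u^{-2})$, a consequence of \eqref{BBL}, in place of \eqref{one-l}, and \eqref{two-l} is not needed. For $n\ge\ell+2$, put
\[
t_n=n\log^{\ell-1/2}n,\qquad h_n=n\log^{\ell+1}n,\qquad L_n=\min\big\{h_n,\max\{t_n,M_{n-\ell}\}\big\},
\]
and $Y_n=\min\{b_n,L_n\}$. As before, $L_n$ is $\F_{n-1}$-measurable.

The events $b_i>h_i$ and $\min\{b_i,b_{i+r}\}>t_i$, $1\le r<\ell$, have probability $O(1/(i\log^{3/2}i))$. The proof of Lemma \ref{trim} therefore applies with $M_{i-\ell}$ in place of $M_{i-2}$. The intervals are again disjoint, since $L_j\ge b_i$ for $j\ge i+\ell$, and one of $J_i,J_j$ is empty for $i<j<i+\ell$. Thus $S_n-M_n=\sum_{i\le n}Y_i+O_x(t_n)$ almost everywhere.

The three integrals of Section \ref{mainproof} now give
\begin{gather*}
\E(Y_n\mid\F_{n-1})=\Big(\frac{1+y_{n-1}}{\ell!}+o(1)\Big)\log^\ell n,\qquad
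\E(Y_n^2\mid\F_{n-1})\ll L_n\log^{\ell-1}n,\\
\E(L_n)\ll t_n+n\log^{\ell-1}n\,\log\log n\ll t_n.
\end{gather*}
Hence $\E(Y_n^2)/(n\log^\ell n)^2\ll1/(n\log^{3/2}n)$. Lemmas \ref{slln} and \ref{average} give the almost everywhere limit, exactly as for $\ell=2$. The limit in measure follows because $\lambda(M_n>\epsilon n\log^\ell n)=O_\epsilon(1/\log n)$.
\end{proof}

\end{document}
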